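\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On finding the surface admittance of a $C^1$ obstacle from a single electromagnetic wave in the time domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electromagnetic wave is emitted from a small ball and scattered by an unknown obstacle with the Leontovich boundary condition. Its electric field is recorded on the same ball for a finite time. We find the leading term of the indicator function of the enclosure method assuming only that, near the points closest to the ball, the surface is $C^1$ and the admittance is continuous. There is no condition on the set of closest points, on the size of the admittance relative to that of free space, or on the direction of the source. The formula fails for Lipschitz surfaces and for discontinuous admittances. A second formula gives the admittance at each closest point from the same single wave, with no knowledge of curvatures. Finally, this wave determines the surface and the admittance at every point that is visible from the center of the ball and whose echo has had time to return.

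\medskip\noindent AMS: 35R30, 35L50, 35Q61, 78A46

\noindent KEY WORDS: enclosure method, Maxwell system, Leontovich boundary condition, surface admittance, single measurement, minimal regularity
\end{abstract}

\section{Introduction and statement of the results}

The time domain enclosure method draws information about an obstacle from the Laplace transform of one wave recorded for a finite time. For the Maxwell system it was developed by Ikehata \cite{IEM,IEM2,IS}. In \cite{IS} he computed the leading term of the indicator function for a smooth obstacle in a non-degenerate position. We remove these restrictions, and we show how one wave gives the individual values of the admittance.

Let $D\subset\R^3$ be a nonempty bounded open set with Lipschitz boundary and outward unit normal $\nu$, and put $\Omega=\R^3\setminus\overline D$. The admittance $\lambda$ is a measurable function on $\partial D$ with $0<\inf\lambda\le\sup\lambda<\infty$. We write $B_s(x)$ for the open ball of center $x$ and radius $s$. Fix $B=B_\eta(p)$ with $\overline B\subset\Omega$, a unit vector $a$, and $f\in C^1[0,T]$ with $f(0)=0$. The fields $E,H$ vanish at $t=0$ and satisfy, for $0<t<T$,
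\begin{equation}\label{maxwell}
\begin{cases}
\epsilon\,\partial_tE-\nabla\times H=f(t)\chi_B(x)a,\quad \mu\,\partial_tH+\nabla\times E=0&\text{in }\Omega,\\
\nu\times H=\lambda\,\nu\times(E\times\nu)&\text{on }\partial D.
\end{cases}
\end{equation}
Here $\epsilon,\mu$ are positive constants and $\chi_B$ is the characteristic function of $B$. The solution is constructed in Section 2. We denote by $E_0,H_0$ the fields in the absence of an obstacle. As in \cite{IS}, we assume throughout that $\tilde f(\tau)=\int_0^Te^{-\tau t}f(t)\,dt$ satisfies
\begin{equation}\label{f}
\liminf_{\tau\to\infty}\tau^\kappa|\tilde f(\tau)|>0\quad\text{for some }\kappa\in\R.
\end{equation}

\medskip\noindent{\bf Problem.} What does $E$ on $B\times\,]0,T[$ tell us about $D$ and about the values of $\lambda$?
\medskip

Put
\[
k=\tau\sqrt{\mu\epsilon},\qquad \lambda_0=\sqrt{\epsilon/\mu},\qquad r=\frac{\lambda-\lambda_0}{\lambda+\lambda_0},\qquad W_e=\int_0^Te^{-\tau t}E\,dt.
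\]
Let $V_e\in H(\mathrm{curl},\R^3)$ solve $\nabla\times\nabla\times V_e+k^2V_e=\tau\mu\tilde f\chi_Ba$. The indicator function of \cite{IEM2,IS} is
\[
I(\tau)=-\frac\tau\epsilon\tilde f(\tau)\int_Ba\cdot(W_e-V_e)\,dx.
\]
Let $d=\dist(p,\partial D)$, so that $\dist(D,B)=d-\eta$, and let $\Lambda=\{q\in\partial D:|q-p|=d\}$. If $\partial D$ is $C^2$ near $q\in\Lambda$, let $\cH_q$ be the Hessian at $q$ of the function $|x-p|$ on $\partial D$. It equals $d^{-1}\mathrm{Id}-S_q$, where $S_q$ is the shape operator of $\partial D$ with respect to $\nu_q$. The echo reaches $B$ within the observation time when
\begin{equation}\label{T}
T>2\sqrt{\mu\epsilon}\,(d-\eta).
\end{equation}
The known result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{IS}}]\label{old}
Suppose that $\partial D$ is $C^4$, that $\Omega$ is connected, that $\lambda$ is $C^1$, and that $\lambda-\lambda_0$ has one strict sign on all of $\partial D$. Suppose that $\Lambda$ is finite, that $\det\cH_q>0$ for all $q\in\Lambda$, and that $\nu_q\times a\ne0$ for some $q\in\Lambda$. Under \eqref{T} and Assumptions 1 and 2 of \cite{IS} on the existence and regularity of the solution,
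\begin{equation}\label{oldf}
\lim_{\tau\to\infty}\tau^2e^{2k(d-\eta)}\frac{I(\tau)}{\tilde f(\tau)^2}
=\frac{\pi\eta^2\lambda_0^2}{2d^2\epsilon^4}\sum_{q\in\Lambda}\frac{r(q)\,|\nu_q\times a|^2}{\sqrt{\det\cH_q}}.
\end{equation}
\end{theorem}

For the scalar wave equation the analogous formula was proved in \cite{IC} for $C^3$ surfaces. Its high frequency counterpart for convex obstacles goes back to Majda \cite{M}. M.~and W.~Kawashita \cite{KK} treated, in the scalar case, several obstacles whose reflection coefficients have different signs. Their formula for the leading term requires $C^4$ surfaces and non-degenerate closest points.

Our only structural hypothesis is

\medskip\noindent
(C)\quad in a neighbourhood of $\Lambda$, the surface $\partial D$ is $C^1$ and $\lambda$ is continuous.
\medskip

\noindent Define
\[
\omega_x=\frac{x-p}{|x-p|},\qquad v(x)=\frac{e^{-k|x-p|}}{|x-p|},\qquad L(\tau)=\int_{\partial D}|\omega_x\times a|^2v^2\,dS.
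\]
Here is the main result.

\begin{theorem}\label{main}
Assume {\rm(C)} and \eqref{T}. Then, for every unit vector $a$, as $\tau\to\infty$,
\begin{equation}\label{mainf}
\frac{2\epsilon^3}{\lambda_0\eta^2}\,\frac{\tau e^{-2k\eta}I(\tau)}{\tilde f(\tau)^2}
=\int_{\partial D}r\,|\omega_x\times a|^2v^2\,dS+o(L(\tau)).
\end{equation}
Moreover, $k^{-4}e^{-2kd}\le L(\tau)\le Ce^{-2kd}$ for large $\tau$.
\end{theorem}

The set $\Lambda$ is arbitrary, and $r$ may vanish or change sign. The error is relative to $L$, so the formula remains informative when $a$ is normal to $\partial D$ at every closest point.

\begin{corollary}\label{cor1}
Assume {\rm(C)} and \eqref{T}.

{\rm(i)} If $\partial D$ is $C^2$ near $\Lambda$ and $\det\cH_q>0$ on $\Lambda$, then \eqref{oldf} holds. If in addition $\nu_q\times a=0$ for all $q\in\Lambda$, then
\[
\lim_{\tau\to\infty}\tau^3e^{2k(d-\eta)}\frac{I(\tau)}{\tilde f(\tau)^2}
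=\frac{\pi\eta^2\lambda_0^3}{4d^4\epsilon^5}\sum_{q\in\Lambda}\frac{r(q)\operatorname{tr}(\cH_q^{-1})}{\sqrt{\det\cH_q}}.
\]

{\rm(ii)} In all cases,
\[
\lim_{\tau\to\infty}\tau e^{2k(d-\eta)}\frac{I(\tau)}{\tilde f(\tau)^2}=\frac{\lambda_0\eta^2}{2d^2\epsilon^3}\int_\Lambda r\,|\nu\times a|^2dS.
\]

{\rm(iii)} If $\lambda-\lambda_0$ has one strict sign on $\Lambda$, then $I(\tau)$ has that sign for large $\tau$, and $\tau^{-1}\log|I(\tau)|\to-2\sqrt{\mu\epsilon}\,\dist(D,B)$.
\end{corollary}

Part (i) contains Theorem \ref{old}. Part (iii) uses one arbitrary direction $a$, whereas the distance formula of \cite{IEM2} uses two independent directions and a sign condition on all of $\partial D$.

Neither half of (C) can be dropped.

\begin{proposition}\label{sharp}
Let $p=(0,0,-d)$, $a=(1,0,0)$ and $0<m<1$, and assume \eqref{T}.

{\rm(a)} There is a Lipschitz obstacle with $\Lambda=\{0\}$ having the following properties. Near $0$ its boundary is a graph of slope $m$, tangent to $\{x_3=0\}$ to infinite order at $0$. For every constant $\lambda$,
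\[
\lim_{\tau\to\infty}\tau^2e^{2k(d-\eta)}\frac{I(\tau)}{\tilde f(\tau)^2}
=\frac{\pi\eta^2\lambda_0^2}{2d\epsilon^4}\cdot\frac{\lambda-\lambda_0\sqrt{1+m^2}}{\lambda+\lambda_0\sqrt{1+m^2}}.
\]
In particular, for $\lambda_0<\lambda<\lambda_0\sqrt{1+m^2}$, formula \eqref{mainf} predicts the wrong sign.

{\rm(b)} There is an obstacle that is flat near $\Lambda=\{0\}$, with an admittance taking the two values $\lambda_0/(1\pm m)$, for which \eqref{mainf} is false.
\end{proposition}

The function $I$ mixes the contributions of all closest points, and it mixes the admittance with the geometry. To separate them, \cite{IS} proposes three further experiments with sources on the segment from $p$ to an already known $q\in\Lambda$, followed by a linear system that is not shown to be invertible. We show that the original data suffice. The use of other test functions in the observation ball to obtain directional information appears in \cite{IB}; the test functions below are different.

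For $\omega\in S^2$ let
\[
\rho(\omega)=\inf\{s>0:p+s\omega\in\overline D\}\in[d,\infty].
\]
If $\rho(\omega)<\infty$, we call $y_\omega=p+\rho(\omega)\omega$ a {\it visible point}. By \eqref{T} we can fix $\alpha>0$ with
\begin{equation}\label{alpha}
T>\sqrt{\mu\epsilon}\,\{2(d-\eta)+3\alpha\log(d/\eta)\}.
\end{equation}
Let $N$ be the integer part of $\alpha k$. For $\theta\in S^2$ at angle $\vartheta$ from $\omega$, put
\[
a_\perp(\theta)=\theta\times(a\times\theta),\qquad
\Phi(\theta)=\left(\frac{\sin(N\vartheta/2)}{N\sin(\vartheta/2)}\right)^6,\qquad
Z_\omega=\int_{S^2}\Phi\,|a_\perp|^2d\theta .
\]
The Jackson kernel $\Phi$ is a polynomial of degree $3(N-1)$ in $\theta\cdot\omega$. Hence $\Phi a_\perp=\sum_{n\le3N}\Psi_n$, where the components of $\Psi_n$ are spherical harmonics of degree $n$. Let $i_n$ be the modified spherical Bessel functions, and set
\begin{gather*}
G_\omega(p+s\theta)=\sum_{n\le3N}\frac{i_n(kd-1)\,i_n(ks)}{\int_0^\eta i_n(ks')^2s'^2\,ds'}\,\Psi_n(\theta),\\
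K=\tau\mu k^{-3}(k\eta\cosh k\eta-\sinh k\eta).
\end{gather*}
The {\it directional indicator function} is
\[
\cI(\tau,\omega)=-\frac{d\,e^{kd+1}}{K\tilde f(\tau)Z_\omega}\int_BG_\omega\cdot(W_e-V_e)\,dx.
\]
It involves only the data, the source and the number $d$.

\begin{theorem}\label{dir}
Assume {\rm(C)} and \eqref{alpha}. Then, for every unit vector $a$,
\[
\lim_{\tau\to\infty}\ \sup_{\omega\in S^2}\left|\,\cI(\tau,\omega)-r(y_\omega)e^{-2k(\rho(\omega)-d)}\right|=0,
\]
where the second term is read as $0$ if $\rho(\omega)=\infty$.
\end{theorem}

\begin{corollary}\label{cor2}
Under the same assumptions, $\cI(\tau,\omega)\to0$ if $p+d\omega\notin\Lambda$. If $q=p+d\omega\in\Lambda$, then
\begin{equation}\label{lam}
\lambda(q)=\lambda_0\lim_{\tau\to\infty}\frac{1+\cI(\tau,\omega)}{1-\cI(\tau,\omega)}.
\end{equation}
If $\partial D$ is $C^2$ near $q$ and $\xi$ is tangent to $\partial D$ at $q$, then
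\begin{equation}\label{curv}
\lim_{\tau\to\infty}\cI(\tau,\omega_{q+\xi/\sqrt k})=r(q)\exp(-\cH_q\xi\cdot\xi).
\end{equation}
\end{corollary}

These formulae cannot locate a point where $\lambda=\lambda_0$, and they concern only closest points. Our last theorem has neither limitation. Its first part does not even use (C).

\begin{theorem}\label{uniq}
Let $(D_j,\lambda_j)$, $j=1,2$, be two Lipschitz obstacles with admittances as above; an empty obstacle is allowed. Suppose that the same source gives $E_1=E_2$ on $B\times\,]0,T[$. Put $R=\eta+T/(2\sqrt{\mu\epsilon})$.

{\rm(i)} We have $\min(\rho_1,R)=\min(\rho_2,R)$ on $S^2$.

{\rm(ii)} Suppose that the $\partial D_j$ are $C^1$ and the $\lambda_j$ are continuous. Then $\lambda_1=\lambda_2$ at all visible points in $B_R(p)$. If $D_1=D_2$, then $\lambda_1=\lambda_2$ at every boundary point, visible or not, that can be reached from $p$ through $\Omega$ by a path of length less than $R$.
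\end{theorem}

The radius $R$ is optimal, since by finite propagation speed the data are unaffected by changes outside $\overline{B_R(p)}$. For the scalar wave equation, Isakov \cite{Is} used unique continuation to prove uniqueness from one measurement in finite time, for the Neumann condition and, with more general conditions, for polygonal obstacles. We also use unique continuation, together with the fact that the incident wave cannot itself satisfy a Leontovich condition.

Under (C) and \eqref{T}, the results give the following procedure, which uses one wave.

\medskip\noindent{\bf Step 1.} Find the time at which $E$ begins to differ from $E_0$ on $B$. By Theorem \ref{uniq}(i) and finite propagation speed it equals $2\sqrt{\mu\epsilon}\,(d-\eta)$. This gives $d$.

\noindent{\bf Step 2.} Compute $\lim_{\tau\to\infty}\cI(\tau,\omega)$. It is nonzero exactly in the directions of those $q\in\Lambda$ with $\lambda(q)\ne\lambda_0$.

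\noindent{\bf Step 3.} At each such $q$ obtain $\lambda(q)$ from \eqref{lam}. If the surface is $C^2$ there, obtain the whole shape operator from \eqref{curv}.
\medskip

We do not determine the part of an unknown surface that lies in the shadow, and we prove no stability estimates. If the integral in \eqref{mainf} is $o(L)$, Theorem \ref{main} gives only an upper bound for $|I|$.

Section 2 derives Theorem \ref{main} from a local description of the reflected field, Theorem \ref{local}, which is proved in Section 3. The proof in \cite{IS} follows Lax and Phillips \cite{LP} and reflects the incident field across the curved surface, which costs several derivatives of $\partial D$. We reflect across planes instead and localize with an exponential weight of Agmon type, so that neither $\nu$ nor $\lambda$ is ever differentiated. Sections 4, 5 and 6 prove Theorem \ref{dir}, Theorem \ref{uniq} and Proposition \ref{sharp}.

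\section{Proof of Theorem \ref{main}}

The letters $C,c$ denote positive constants independent of the large parameter $\tau$ and of the points and directions involved. We write $\|\cdot\|_\Omega$ and $\|\cdot\|_{\partial D}$ for $L^2$ norms. Put $Pz=\nu\times(z\times\nu)$ and
\[
X=\{\phi\in H(\mathrm{curl},\Omega):P\phi\in L^2(\partial D)^3\},
\]
with its natural Hilbert norm. On a Lipschitz domain, restrictions of fields in $C_0^\infty(\R^3)^3$ are dense in $X$; see \cite{BBCD}, and \cite{SP} for unbounded domains. Therefore
\begin{equation}\label{green}
\int_\Omega(\phi\cdot\nabla\times\psi-\psi\cdot\nabla\times\phi)\,dx=-\int_{\partial D}P\phi\cdot(\nu\times\psi)\,dS,\qquad\phi,\psi\in X.
\end{equation}
Put $\gamma=\lambda/\lambda_0$. For a pair $u=(u_e,u_m)$ define
\[
\cM u=(\nabla\times u_e+ku_m,\ \nabla\times u_m-ku_e),\qquad \cB u=\nu\times u_m-\gamma Pu_e.
\]

\begin{lemma}\label{energy}
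Let $k>0$. For $F=(F_1,F_2)\in L^2(\Omega)^6$ and tangential $g\in L^2(\partial D)^3$ there is a unique $u\in X^2$ with $\cM u=F$ and $\cB u=g$. If $w>0$ is bounded and Lipschitz with $|\nabla w|\le kw/2$, then
\begin{equation}\label{en}
k\|wu\|_\Omega^2+\|wPu_e\|_{\partial D}^2+\|w\,\nu\times u_m\|_{\partial D}^2\le C\left(k^{-1}\|wF\|_\Omega^2+\|wg\|_{\partial D}^2\right),
\end{equation}
where $C$ depends only on the bounds of $\gamma$.
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives $u_e\in X$ such that, for all $\phi\in X$,
\begin{multline*}
\int_\Omega(k^{-1}\nabla\times u_e\cdot\nabla\times\phi+ku_e\cdot\phi)\,dx+\int_{\partial D}\gamma Pu_e\cdot P\phi\,dS\\
=\int_\Omega(k^{-1}F_1\cdot\nabla\times\phi-F_2\cdot\phi)\,dx-\int_{\partial D}g\cdot P\phi\,dS.
\end{multline*}
Put $u_m=k^{-1}(F_1-\nabla\times u_e)$. Testing with smooth $\phi$ gives $\cM u=F$ and $\nu\times u_m=\gamma Pu_e+g\in L^2$.

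For any solution, \eqref{green} applied to $wu_e$ and $wu_m$ gives
\begin{multline*}
k\|wu\|_\Omega^2+\int_{\partial D}\gamma w^2|Pu_e|^2dS=\int_\Omega w^2(F_1\cdot u_m-F_2\cdot u_e)\,dx\\
-\int_{\partial D}w^2g\cdot Pu_e\,dS-2\int_\Omega wu_e\cdot(\nabla w\times u_m)\,dx.
\end{multline*}
The last term is at most $\frac k2\|wu\|_\Omega^2$. The Cauchy--Schwarz inequality and the boundary condition give \eqref{en}, and hence uniqueness.
\end{proof}

By \eqref{green} and Lemma \ref{energy}, the operator $u\mapsto(\nabla\times u_m,-\nabla\times u_e)$ with domain $\{u\in X^2:\cB u=0\}$ is maximal dissipative in $L^2(\Omega)^6$. Semigroup theory \cite[Sections 1.4 and 4.2]{P} therefore gives a unique solution
\[
(E,H/\lambda_0)\in C^1([0,T];L^2(\Omega)^6)\cap C([0,T];X^2)
\]
of \eqref{maxwell}. Its transform $W=\int_0^Te^{-\tau t}(E,H/\lambda_0)\,dt\in X^2$ satisfies
\begin{equation}\label{W}
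\cM W=(0,-j)+O(e^{-\tau T})\ \text{ in }L^2(\Omega)^6,\qquad \cB W=0,\qquad j=\lambda_0^{-1}\tilde f\chi_Ba.
\end{equation}
This is all that the proof of Theorem \ref{main} uses about the solution. It holds also under Assumptions 1 and 2 of \cite{IS}.

The pair $V=(V_e,-k^{-1}\nabla\times V_e)$ satisfies $\cM V=(0,-j)$ in $\R^3$. We regard $a_\perp$ as a function of $x$ through $\theta=\omega_x$. By the mean value theorem for $\Delta-k^2$ (see \cite{IEM}, or (2.16) and (2.17) in \cite{IS}), we have $V=K\tilde fu^0$ outside $\overline B$, where
\begin{equation}\label{u0}
\begin{gathered}
u^0_e=v\{(1+A)a_\perp-2A(a\cdot\omega_x)\omega_x\},\qquad u^0_m=v\Big(1+\frac1{k|x-p|}\Big)\omega_x\times a,\\
A=\frac1{k|x-p|}+\frac1{k^2|x-p|^2},\qquad K\sim\frac{\eta e^{k\eta}}{2\epsilon\tau}.
\end{gathered}
\end{equation}
The dipole field $u^0$ solves $\cM u^0=0$ for $x\ne p$. Put $b(x)=|\omega_x\times a|+k^{-1}$. From \eqref{u0},
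\begin{gather}
|u^0|+k^{-1}|\nabla u^0|\le Cvb\qquad\text{for }|x-p|\ge d/2,\label{size}\\
|Pu^0_e-va_\perp|+|\nu\times u^0_m-va_\perp|\le C(|\nu+\omega_x|+k^{-1})\,vb\qquad\text{on }\partial D.\label{trace}
\end{gather}
In \eqref{trace} we used $|\nu\cdot a_\perp|\le|\nu+\omega_x||a_\perp|$, $|P\omega_x|\le|\nu+\omega_x|$ and $A\le Cb$.

Let the {\it reflected field} $u^s\in X^2$ be the solution of $\cM u^s=0$, $\cB u^s=-\cB u^0$.

\begin{lemma}\label{rep}
We have
\begin{gather}
\|W-V-K\tilde fu^s\|_\Omega=O(\tau^{-1}e^{-\tau T}),\label{trunc}\\
I(\tau)=\frac{\tau\lambda_0}{\epsilon}K^2\tilde f^2\,Y(\tau)+O(e^{-\tau T}),\label{IY}
\end{gather}
where
\[
Y(\tau)=\int_{\partial D}\{Pu^0_e\cdot(\nu\times u^s_m)-Pu^s_e\cdot(\nu\times u^0_m)\}\,dS.
\]
\end{lemma}

\begin{proof}
Estimate \eqref{trunc} follows from \eqref{W} and \eqref{en} with $w=1$. Applying \eqref{green} to $(V_e,u^s_m)$ and to $(u^s_e,V_m)$ and subtracting, we get $-\int_\Omega j\cdot u^s_e\,dx=K\tilde fY$. Since $I=-\tau\lambda_0\epsilon^{-1}\int_\Omega j\cdot(W_e-V_e)\,dx$, this gives \eqref{IY}.
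\end{proof}

Since $\partial D$ is Lipschitz, the area of $\partial D\cap B_s(z)$ is at most $Cs^2$. It is at least $cs^2$ if $z\in\partial D$ and $s\le1$. In particular, for each $c_1>0$,
\begin{equation}\label{ahl}
\int_{\partial D}e^{-c_1k|x-z|}\,dS_x\le Ck^{-2}\qquad(z\in\R^3).
\end{equation}
The next lemma is the reason why no condition on $a$ is needed.

\begin{lemma}\label{lower}
Under {\rm(C)}, for large $k$ we have $\int_{\partial D}v^2b^2dS\le6L$ and $L\ge k^{-4}e^{-2kd}$.
\end{lemma}

\begin{proof}
Put $L_0=\int_{\partial D}v^2dS$ and take $q\in\Lambda$. By (C), $|x-p|-d=o(|x-q|)$ as $x\to q$ on $\partial D$. For any fixed $M$ and large $k$ we thus have $v^2\ge ce^{-2kd}$ on $\partial D\cap B_{M/k}(q)$, with $c$ independent of $M$. Hence $k^2e^{2kd}L_0\to\infty$.

Let $\Sigma$ be the set of $x\in\partial D$ with $|\omega_x\times a|\le1/k$. For $x\in\Sigma$ and one choice of sign,
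\[
|x-(p\pm da)|\le|x-p|-d+2d/k.
\]
So \eqref{ahl} gives $\int_\Sigma v^2dS\le Ck^{-2}e^{-2kd}\le L_0/2$ for large $k$. Therefore $L\ge k^{-2}L_0/2$, and both claims follow.
\end{proof}

For $y\in\partial D$, let $\sigma$ be the reflection in the plane through $y$ orthogonal to $\omega_y$, and let $Q=\mathrm{Id}-2\omega_y\otimes\omega_y$ be its linear part. The mirror image of $u^0$ is
\[
u^y(x)=\big(-Qu^0_e(\sigma x),\ Qu^0_m(\sigma x)\big).
\]
Since $\det Q=-1$, it solves $\cM u^y=0$ for $x\ne\sigma p$. Put
\[
\Gamma(\delta)=\{y\in\partial D:|y-p|\le d+\delta\},\qquad
\Theta=|Pu^s_e+rva_\perp|^2+|\nu\times u^s_m-rva_\perp|^2.
\]

\begin{theorem}\label{local}
Assume {\rm(C)}. For all $M\ge1$ and $\beta>0$ there are $\delta_1,k_0>0$ such that, for $y\in\Gamma(\delta_1)$ and $k\ge k_0$,
\begin{equation}\label{loc}
k\int_{\Omega\cap B_{M/k}(y)}|u^s-r(y)u^y|^2dx+\int_{\partial D\cap B_{M/k}(y)}\Theta\,dS\le\beta^2k^{-2}v(y)^2b(y)^2.
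\end{equation}
\end{theorem}

Granting this, we finish the proof of Theorem \ref{main}. Fix $0<\beta<1$ and take $M=1$. Since $\nu=-\omega_x$ on $\Lambda$, we may decrease $\delta_1$ so that $|\nu+\omega_x|\le\beta$ on $\Gamma(\delta_1)$.

Integrate \eqref{loc} over $y\in\Gamma(\delta_1)$. For $x\in\Gamma(\delta_1/2)$ and large $k$, the set $\partial D\cap B_{1/k}(x)$ lies in $\Gamma(\delta_1)$ and has area at least $ck^{-2}$. Fubini's theorem and Lemma \ref{lower} give
\[
\int_{\Gamma(\delta_1/2)}\Theta\,dS\le C\beta^2L.
\]
By \eqref{size} and \eqref{trace}, on $\Gamma(\delta_1/2)$ the integrand of $Y$ differs from $2rv^2|a_\perp|^2$ by at most $C(vb\,\Theta^{1/2}+\beta v^2b^2)$. The integral of this bound is at most $C\beta L$.

On the rest of $\partial D$ we have $|u^0|+v=O(e^{-k(d+\delta_1/2)})$. By \eqref{en}, the tangential traces of $u^s$ are $O(e^{-kd})$ in $L^2(\partial D)$. So this part contributes $O(e^{-k(2d+\delta_1/2)})=o(L)$. As $\beta$ is arbitrary and $|a_\perp|=|\omega_x\times a|$,
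\[
Y=2\int_{\partial D}r|\omega_x\times a|^2v^2dS+o(L).
\]
Insert this in \eqref{IY} and use the asymptotics of $K$. The truncation error contributes $O(\tau^{2\kappa+1}e^{-2k\eta-\tau T})$ to \eqref{mainf}, which is $o(L)$ by \eqref{T} and Lemma \ref{lower}. The upper bound for $L$ is obvious. This proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor1}]
In (i) the set $\Lambda$ is finite. Near $q\in\Lambda$ write $\partial D$ as a graph over its tangent plane, with coordinate $\xi$. Then $2|x-p|=2d+\cH_q\xi\cdot\xi+o(|\xi|^2)$. If $\nu_q\times a=0$, then also $|\omega_x\times a|=|\xi|/|x-p|$. Rescale $\xi$ by $\sqrt k$, apply dominated convergence, and use
\[
\int_{\R^2}e^{-k\cH_q\xi\cdot\xi}d\xi=\frac{\pi}{k\sqrt{\det\cH_q}},\qquad
\int_{\R^2}|\xi|^2e^{-k\cH_q\xi\cdot\xi}d\xi=\frac{\pi\operatorname{tr}(\cH_q^{-1})}{2k^2\sqrt{\det\cH_q}}.
\]
This evaluates both $L$ and the integral in \eqref{mainf}. Since $k=\tau\epsilon/\lambda_0$, (i) follows.

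Part (ii) follows by dominated convergence, since $e^{2kd}v^2\to d^{-2}\chi_\Lambda$ boundedly on $\partial D$.

In (iii), $r$ has one sign and $|r|\ge c$ on some $\Gamma(\delta)$, and the rest of $\partial D$ contributes $o(L)$. Now use the bounds on $L$ and \eqref{f}.
\end{proof}

\section{Proof of Theorem \ref{local}}

Let $0<\beta\le1/8$. It suffices to prove \eqref{loc} with an extra factor that depends on $M$ but not on $\beta$. In this section $C$ is independent of $\beta$.

As $\delta\to0$, the sets $\Gamma(\delta)$ shrink to the compact set $\Lambda$, on which $\nu=-\omega_x$. By (C) and uniform continuity, we can choose $0<\delta<d/4$ so that the following holds for all $y\in\Gamma(\delta/16)$. Writing $t=|x-y|$,
\begin{gather}
|\nu_x+\omega_y|+|\nu_x+\omega_x|+|\gamma(x)-\gamma(y)|\le\beta\qquad(x\in\partial D,\ t\le\delta),\label{g1}\\
|(x-y)\cdot\omega_y|\le\beta t\qquad(x\in\partial D,\ t\le\delta),\label{g2}\\
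(x-y)\cdot\omega_y\le\beta t\qquad(x\in\overline\Omega,\ t\le\delta).\label{g3}
\end{gather}
Take $\delta_1=\delta/16$. Fix $y\in\Gamma(\delta_1)$ and $k\ge1/\beta$, and put $h=v(y)b(y)$.

\medskip\noindent{\it Step 1. Size of the fields.}
Suppose that
\begin{equation}\label{z}
|z-y|\le t,\qquad |z-p|\ge\max(d/2,\ |y-p|-t/8).
\end{equation}
Then $v(z)\le Ce^{kt/8}v(y)$ and $b(z)\le b(y)+Ct\le C(1+kt)b(y)$. By \eqref{size},
\begin{equation}\label{bound}
v(z)b(z)+|u^0(z)|+k^{-1}|\nabla u^0(z)|\le C(1+kt)e^{kt/8}h.
\end{equation}
Condition \eqref{z} holds in each of the following cases:
\begin{itemize}
\item $z=\sigma x$, where $x\in\overline\Omega$ and $t\le\delta$;
\item $z$ lies on the segment from $x$ to $\sigma x$, where $x\in\partial D$ and $t\le\delta$;
\item $z=x$, where $x\in\partial D$ and $t\ge\delta/2$.
\end{itemize}
In the first two cases use $|z-p|\ge|y-p|+(z-y)\cdot\omega_y$, together with \eqref{g3} and \eqref{g2} respectively. In the third use $|x-p|\ge d\ge|y-p|-\delta/16$.

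\medskip\noindent{\it Step 2. The boundary condition.}
For $x\in\partial D$ with $t\le\delta$, write $\approx$ for equality up to an error of at most $C\beta e^{kt/4}h$. Since $|\sigma x-x|\le2\beta t$, \eqref{bound} gives $u^0(\sigma x)\approx u^0(x)$. By \eqref{g1}, $|\nu\times(Qz-z)|\le2\beta|z|$ for every vector $z$. Together with \eqref{trace}, this gives
\begin{equation}\label{approx}
-Pu^y_e\approx Pu^0_e\approx va_\perp,\qquad \nu\times u^y_m\approx\nu\times u^0_m\approx va_\perp.
\end{equation}
The definition of $r$ means that $1+r(y)=\gamma(y)(1-r(y))$. Therefore
\begin{equation}\label{res}
\cB(u^0+r(y)u^y)\approx\{1+r(y)-\gamma(x)(1-r(y))\}\,va_\perp\approx0.
\end{equation}

\medskip\noindent{\it Step 3. The weighted estimate.}
Choose $\chi\in C_0^\infty(B_\delta(y))$ with $0\le\chi\le1$, with $\chi=1$ on $B_{\delta/2}(y)$, and with $|\nabla\chi|\le C/\delta$. Put $u=u^s-r(y)\chi u^y\in X^2$. Then
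\[
\cM u=-r(y)(\nabla\chi\times u^y_e,\ \nabla\chi\times u^y_m),\qquad \cB u=-\cB u^0-r(y)\chi\,\cB u^y.
\]
For $t<\delta/2$ we have $\cM u=0$ and, by \eqref{res}, $|\cB u|\le C\beta e^{kt/4}h$. For $t\ge\delta/2$, Step 1 bounds both $|\cM u|$ and $|\cB u|$ by $C_\delta e^{kt/4}h$. Apply \eqref{en} with $w=e^{-kt/2}$ and use \eqref{ahl}:
\[
k\|wu\|_\Omega^2+\|wPu_e\|_{\partial D}^2+\|w\,\nu\times u_m\|_{\partial D}^2\le\big(C\beta^2k^{-2}+C_\delta e^{-k\delta/4}\big)h^2.
\]
For $k\ge k_0$, with $k_0$ independent of $y$, the right-hand side is at most $C\beta^2k^{-2}h^2$, and $\chi=1$ on $B_{M/k}(y)$. On that ball $w\ge e^{-M/2}$. This proves the estimate for the volume integral in \eqref{loc}. The estimate for the surface integral follows in view of \eqref{approx} and $|r(x)-r(y)|\le2\beta$.\qed

\section{Proof of Theorem \ref{dir}}

Put $s_0=d-1/k$ and $b(\theta)=|\theta\times a|+k^{-1}$. Constants may depend on $\alpha$.

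\begin{lemma}\label{kernel}
For large $k$, all $\omega\in S^2$ and all $M\ge0$,
\begin{equation}\label{ker}
Z_\omega\ge ck^{-2}b(\omega)^2,\qquad \frac1{Z_\omega}\int_{|\theta-\omega|\ge M/k}\Phi\,b^2\,d\theta\le\frac C{(1+M)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Phi\ge c$ on the cap $\vartheta\le1/N$. If $|\omega\times a|\ge2/N$, then $|\theta\times a|\ge cb(\omega)$ on the whole cap. Otherwise $b(\omega)\le C/N$, and $|\theta\times a|\ge1/(10N)$ on at least half of the cap. This gives the first bound. The second follows from
\[
0\le\Phi(\theta)\le C(1+k|\theta-\omega|)^{-6},\qquad b(\theta)\le(1+k|\theta-\omega|)\,b(\omega).\qedhere
\]
\end{proof}

\begin{lemma}\label{cont}
Uniformly in $\omega$,
\begin{equation}\label{avg}
\cI(\tau,\omega)=-\frac{d\,e^{kd+1}}{Z_\omega}\int_{S^2}\Phi(\theta)\,a_\perp(\theta)\cdot u^s_e(p+s_0\theta)\,d\theta+o(1).
\end{equation}
\end{lemma}

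\begin{proof}
In $B_d(p)$ we have $\Delta u^s_e=k^2u^s_e$. So the part of degree $n$ of $u_e^s(p+s\theta)$ is $i_n(ks)Y_n(\theta)$, with $Y_n$ independent of $s$. By orthogonality, $\int_BG_\omega\cdot u^s_e\,dx$ is exactly the integral in \eqref{avg}.

It remains to estimate the effect of the error in \eqref{trunc}. The formula
\[
i_n(z)=\frac{z^n}{2^{n+1}n!}\int_{-1}^1e^{z\zeta}(1-\zeta^2)^nd\zeta
\]
shows that $i_n(ks_0)\le(s_0/s)^ne^{k(s_0-s)}i_n(ks)$ for $0<s\le s_0$. Using this for $\eta-1/k\le s\le\eta$ and $n\le3\alpha k$, we get
\[
\|G_\omega\|_{L^2(B)}^2=\sum_{n\le3N}\frac{i_n(ks_0)^2\|\Psi_n\|_{L^2(S^2)}^2}{\int_0^\eta i_n(ks)^2s^2ds}\le Ck\,e^{2k(d-\eta)}(d/\eta)^{6\alpha k}.
\]
By \eqref{trunc}, \eqref{ker} and \eqref{f}, the error in \eqref{avg} is at most a power of $\tau$ times $e^{2k(d-\eta)-\tau T}(d/\eta)^{3\alpha k}$. This tends to $0$ by \eqref{alpha}.
\end{proof}

Let $z=p+s_0\theta$, so that $B_{1/k}(z)\subset\Omega$. If $\cM u=0$ in this ball, then $\Delta u=k^2u$ and $|u|^2$ is subharmonic. Hence
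\begin{equation}\label{mv}
|u(z)|^2\le Ck^3\int_{B_{1/k}(z)}|u|^2dx.
\end{equation}
On $\partial D$, \eqref{size} gives $|u^0(x)|\le Ce^{-kd}(1+k|x-z|)b(\theta)$. Apply \eqref{en} to $u^s$ with $w=e^{-k|x-z|/2}$, and then use \eqref{ahl} and \eqref{mv}. We obtain
\begin{equation}\label{apriori}
|u^s(z)|\le Ce^{-kd}\,b(\theta)\,e^{-k\dist(z,\partial D)/4}.
\end{equation}
By \eqref{ker} and \eqref{apriori}, the region $|\theta-\omega|\ge M/k$ contributes at most $CM^{-2}$ to \eqref{avg}.

It suffices to prove the theorem along sequences $\tau\to\infty$, with $\omega$ depending on $\tau$, for which $t=\dist(p+d\omega,\partial D)$ satisfies either $kt\to\infty$ or $kt=O(1)$. Write $\rho=\rho(\omega)$.

\medskip\noindent{\it Case 1: $kt\to\infty$.}
For fixed $M$ we have $k\dist(z,\partial D)\to\infty$ uniformly for $|\theta-\omega|\le M/k$. Thus $\limsup|\cI|\le CM^{-2}$ for every $M$, and so $\cI\to0$. Since $\rho-d\ge t$, also $e^{-2k(\rho-d)}\to0$.

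\medskip\noindent{\it Case 2: $kt=O(1)$.}
We first show that $\rho\le d+3t$ for large $k$. This is clear if $t=0$. Otherwise choose $y'\in\partial D$ at distance $t$ from $p+d\omega$, and put $x=p+(d+3t)\omega$. Then $y'\in\Gamma(t)$ and $|x-y'|\le4t$. Also $(x-y')\cdot\omega_{y'}\ge3t\,\omega\cdot\omega_{y'}-t\ge t$ for large $k$. By \eqref{g3} with $\beta=1/8$, the point $x$ is not in $\overline\Omega$. So $x\in D$, as required.

Put $y=y_\omega$. Then $\omega_y=\omega$ and $\rho-d=O(1/k)$. Fix $M$ and let $|\theta-\omega|\le M/k$; the following estimates are uniform in such $\theta$. Since $|z-y|=O(1/k)$, Theorem \ref{local} and \eqref{mv} give
\begin{equation}\label{point}
u^s(z)=r(y)u^y(z)+o\big(e^{-kd}b(\omega)\big).
\end{equation}
Moreover,
\begin{gather*}
\sigma z=z+2(\rho-s_0\,\theta\cdot\omega)\omega=p+(2\rho-s_0)\theta+O(k^{-2}),\\
Qa_\perp(\theta)=a_\perp(\theta)+O(k^{-1}b(\omega)).
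\end{gather*}
The second relation holds because $\omega\cdot a_\perp(\theta)=(\omega-\theta)\cdot a_\perp(\theta)$. Using \eqref{size} and then \eqref{u0}, we find
\begin{align*}
-a_\perp(\theta)\cdot u^y_e(z)&=a_\perp(\theta)\cdot u^0_e\big(p+(2\rho-s_0)\theta\big)+O\big(k^{-1}e^{-kd}b(\omega)^2\big)\\
&=d^{-1}e^{-k(2\rho-s_0)}|a_\perp(\theta)|^2+O\big(k^{-1}e^{-kd}b(\omega)^2\big).
\end{align*}
Since $k(2\rho-s_0)=2k(\rho-d)+kd+1$, \eqref{point} yields
\[
-d\,e^{kd+1}a_\perp(\theta)\cdot u^s_e(z)=r(y)e^{-2k(\rho-d)}|a_\perp(\theta)|^2+o(b(\omega)^2).
\]
Insert this in \eqref{avg} and use \eqref{ker}. The result is
\[
\limsup\big|\cI-r(y)e^{-2k(\rho-d)}\big|\le CM^{-2}.
\]
Letting $M\to\infty$ proves Theorem \ref{dir}.\qed

\begin{proof}[Proof of Corollary \ref{cor2}]
We have $\rho(\omega)=d$ exactly when $p+d\omega\in\Lambda$. This gives the first two assertions. For the last, note that $\xi\mapsto y_{\omega_{q+\xi}}$ is a $C^2$ chart of $\partial D$ near $q$, whose differential at $0$ is the identity. Hence $2k(\rho(\omega_{q+\xi/\sqrt k})-d)\to\cH_q\xi\cdot\xi$. The uniformity in Theorem \ref{dir} now gives \eqref{curv}.
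\end{proof}

\section{Proof of Theorem \ref{uniq}}

By rescaling $t$ and $H$ we may take $\epsilon=\mu=1$. Put $U_j=(E_j,H_j)$ for $j=0,1,2$, extended by zero to $t<0$. For $j=1,2$ put $U^s_j=U_j-U_0$ in $\Omega_j=\R^3\setminus\overline{D_j}$. We use three facts.

\medskip\noindent{\it The incident wave.}
Extend $f$ by zero. Let $g\in C^2(\R)$ vanish for $t<0$ and satisfy $g'=f*g_0$, where $g_0(t)=\frac14\max\{t(2\eta-t),0\}$. The Laplace transform of $g$ is $\tau^{-2}e^{-\tau\eta}K\tilde f$. Inverting \eqref{u0}, we get for $s=|x-p|>\eta$
\begin{equation}\label{inc}
sE_0=g''a_\perp+\Big(\frac{g'}s+\frac g{s^2}\Big)\big(a-3(a\cdot\omega_x)\omega_x\big),\qquad sH_0=\Big(g''+\frac{g'}s\Big)\omega_x\times a,
\end{equation}
where $g,g',g''$ are evaluated at $t-s+\eta$. Note that $a-3(a\cdot\omega_x)\omega_x$ never vanishes.

By \eqref{f}, the transform of $g$ is not exponentially small, so $g$ does not vanish identically on any interval $]0,\beta[$. Uniqueness for ordinary differential equations therefore gives, for constant vectors $c_0,c_1,c_2$ and any $\beta>0$,
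\begin{equation}\label{ode}
c_2g''+c_1g'+c_0g=0\ \text{ on }]-\infty,\beta[\quad\Longrightarrow\quad c_0=c_1=c_2=0.
\end{equation}

\medskip\noindent{\it Finite propagation speed.}
We have
\begin{equation}\label{speed}
U^s_j(x,t)=0\quad\text{for}\quad t<\psi_j(x):=\min_{z\in\partial D_j}\big(|z-p|-\eta+|x-z|\big).
\end{equation}
To see this, put $w=\exp\{n(\min(\psi_j,T)-t)\}$. Since $|\nabla w|\le nw$, \eqref{green} gives
\[
\frac d{dt}\|wU_j^s\|_{\Omega_j}^2\le C\|w\,\cB_jU_0\|_{\partial D_j}^2,
\]
where $\cB_j$ is the boundary operator of $(D_j,\lambda_j)$. By \eqref{inc}, $w\le1$ wherever $\cB_jU_0\ne0$. So the right-hand side is bounded independently of $n$. Letting $n\to\infty$ gives \eqref{speed}.

\medskip\noindent{\it Unique continuation.}
Let $O\subset\R^3$ be open, and let $U$ solve the source-free Maxwell system in $O\times\,]-\infty,t_0[$ and vanish for $t<0$. Then $U$ is divergence free, so its components solve the wave equation. We use the following standard consequence of Holmgren's theorem \cite{J}, \cite[Section 8.6]{H}.

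\medskip\noindent
(UC)\quad If $U$ vanishes for $t<t_0$ near the initial point of a path in $O$ of length less than $l$, then it vanishes for $t<t_0-l$ near the end point.
\medskip

The hypothesis and $\partial_tH_j=-\nabla\times E_j$ give $U_1=U_2$ on $B\times\,]0,T[$. We can therefore apply (UC) to $U_1-U_2$ in $\Omega_1\cap\Omega_2$.

\begin{proof}[Proof of {\rm(i)}]
By symmetry, it suffices to exclude $\rho_2(\omega)<\min(\rho_1(\omega),R)$. Suppose this holds, and put $y=p+\rho_2(\omega)\omega\in\partial D_2$ and $t_y=|y-p|-\eta$. Then $2t_y<T$. The segment $[p,y]$ misses $\overline{D_1}$, so $\psi_1(y)>t_y$. Choose $\beta>0$ with
\[
t_y+4\beta<\min(\psi_1(y),\,T-t_y).
\]
By (UC) along the segment, $U_1^s=U_2^s$ for $t<t_y+3\beta$ near every $x\in[p,y[$. If $x$ is close to $y$, then $U^s_1=0$ there by \eqref{speed}, and so $U^s_2=0$ there.

Since $\partial D_2$ is Lipschitz, $y$ has a neighbourhood $O_y\subset B_\beta(y)$ such that any two points of $O_y\cap\Omega_2$ are joined in $\Omega_2$ by a path of length less than $\beta$. By (UC), $U^s_2=0$ in $O_y\cap\Omega_2$ for $t<t_y+2\beta$. Thus $\cB_2U_0=0$ on $O_y\cap\partial D_2$ for these times.

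Apply \eqref{inc} and \eqref{ode}. The coefficients of $g$ and $g'$ give, at almost every $x\in O_y\cap\partial D_2$,
\[
P\big(a-3(a\cdot\omega_x)\omega_x\big)=0,\qquad\nu\times(\omega_x\times a)=0.
\]
The line $p+\R a$ has zero surface measure, so we may choose such an $x$ with $\omega_x\times a\ne0$. The second equation then says that $a$ and $\omega_x$ are tangential. The first becomes $a-3(a\cdot\omega_x)\omega_x=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Suppose first that $D_1$ and $D_2$ coincide near a point $y\in\partial D_1$, and that $y$ is reached from $p$ through $\Omega_1\cap\Omega_2$ by a path of length less than $R$. We claim that $\lambda_1(y)=\lambda_2(y)$.

The part of the path after its last exit from $\overline B$, at a point $x_0$, has length $l<T/2$. Choose $\beta>0$ with $2l+3\beta<T$. By (UC), $U_1=U_2$ in $\Omega_1$ near $y$ for $t<T-l-\beta$. Suppose that $\lambda_1(y)\ne\lambda_2(y)$. Subtracting the two boundary conditions gives $PE_1=0$, and hence $\nu\times H_1=0$, on $\partial D_1$ near $y$ for these times. The extension of $U_1$ by zero then solves the Maxwell system across this piece of the boundary.

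Apply (UC) from a point of $D_1$ near $y$, going back along the path. We find that $U_1=0$ for $t<\beta$ near every point $x\in\Omega_1\setminus\overline B$ of this part of the path. Take $x$ so close to $x_0$ that $|x-p|-\eta<\min(\beta,\psi_1(x))$. By \eqref{speed}, $E_0(x,t)$ vanishes up to a time larger than $|x-p|-\eta$. This contradicts \eqref{inc} and \eqref{ode}, and proves the claim. The assertion for $D_1=D_2$ follows.

Now let $y\in B_R(p)$ be a visible point whose ray is transversal to $\partial D_1$ at $y$. All nearby points of $\partial D_1$ are then visible, so they lie on $\partial D_2$ by (i). Hence the two $C^1$ surfaces coincide near $y$. Both obstacles lie on the side opposite to the segment $[p,y[$, so the claim applies.

Finally, let $y\in B_R(p)$ be any visible point. The rays through points of $D_1$ close to $y$ form an open set of directions, and they first meet $\overline{D_1}$ close to $y$. By Sard's theorem for the $C^1$ map $x\mapsto\omega_x$ from $\partial D_1$ to $S^2$, almost all of them are transversal. Continuity gives $\lambda_1(y)=\lambda_2(y)$.
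\end{proof}

\section{Proof of Proposition \ref{sharp}}

The examples rest on the familiar principle of homogenization that fine oscillations change an effective coefficient. Let
\[
\phi(s)=m\dist\big(s,\ \{0\}\cup\{\pm1/\log n:n\ge2\}\big).
\]
Then $|\phi'|=m$ almost everywhere, and $0\le\phi(s)\le Ce^{-1/|s|}$ near $0$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis, and write $x'=(x_1,x_2)$. Take $y=0$ in the definition of $u^y$, so that $\sigma x=(x',-x_3)$. For a small fixed $\delta$ and $|x|\le\delta$,
\begin{equation}\label{quad}
\begin{aligned}
|x-p|&\ge d+c|x|^2&&\text{if }x_3\ge-\phi(x_1),\\
|\sigma x-p|&\ge d+c|x|^2&&\text{if }x_3\le\phi(x_1).
\end{aligned}
\end{equation}
Let $\chi\in C_0^\infty(B_\delta(0))$ equal $1$ near $0$. Put
\[
v_0=\chi\,d^{-1}e^{-kd-k|x'|^2/(2d)}.
\]
We write $\simeq$ for equality up to $o(k^{-1/2}e^{-kd})$ in $L^2(\partial D)$. In both examples $D\subset\{x_3>0\}$ and $\Lambda=\{0\}$, and $0\le x_3\le\phi(x_1)$ on $\partial D$ near $0$. The substitution $x'=\xi/\sqrt k$, \eqref{quad} and dominated convergence give
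\begin{equation}\label{sim}
u^0\simeq v_0(\mathbf e_1,\mathbf e_2),\qquad \chi u^y\simeq v_0(-\mathbf e_1,\mathbf e_2),\qquad \chi v\simeq v_0.
\end{equation}
Suppose that $u^a\in X^2$ satisfies
\begin{equation}\label{ans}
\cB(u^0+u^a)\simeq0,\qquad\|\cM u^a\|_\Omega=o(e^{-kd}).
\end{equation}
Then \eqref{en} with $w=1$ shows that replacing $u^s$ by $u^a$ changes $Y$ by $o(k^{-1}e^{-2kd})$.

\medskip\noindent(a) Let $D=\{|x_1|<1/2,\ |x_2|<1/2,\ \phi(x_1)<x_3<1\}$ and $\ell=\sqrt{1+m^2}$. Near $0$ we have $\nu=(\phi',0,-1)/\ell$ and $dS=\ell\,dx'$. With $\mathbf t=(1,0,\phi')/\ell$, we have $P\mathbf e_1=\mathbf t/\ell$ and $\nu\times\mathbf e_2=\mathbf t$. Put
\[
r_*=\frac{\gamma-\ell}{\gamma+\ell},\qquad u^a=r_*\chi u^y.
\]
By \eqref{sim},
\[
\cB(u^0+u^a)\simeq\{1+r_*-\gamma(1-r_*)/\ell\}\,v_0\mathbf t=0.
\]
By \eqref{quad}, $e^{kd}\cM u^a$ is exponentially small. So \eqref{ans} holds, and
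\[
Y=2r_*\int_{\R^2}v_0^2\,dx'+o(k^{-1}e^{-2kd})=\Big(\frac{2\pi r_*}{d}+o(1)\Big)k^{-1}e^{-2kd}.
\]
Now \eqref{IY} gives the stated limit.

\medskip\noindent(b) Let $D=\,]-1/2,1/2[^2\,\times\,]0,1[$ and $\gamma=1/(1+\phi'(x_1))$. In $\Omega$ near $0$ put
\[
\zeta=\max(\phi(x_1)+x_3,\,0),\qquad u^a=(\chi v\nabla\zeta,\ 0).
\]
The field $\nabla\zeta$ is bounded and curl free, and its tangential trace is $\phi'\mathbf e_1$. Hence $u^a\in X^2$, and
\[
\cB(u^0+u^a)\simeq\{1-\gamma(1+\phi')\}\,v_0\mathbf e_1=0.
\]
The field $\cM u^a$ is $O(kv)$ and is supported in the layer $-\phi(x_1)\le x_3\le0$. By \eqref{quad},
\[
\|\cM u^a\|_\Omega^2\le Ck^2e^{-2kd}\int_{\R^2}x_1^4e^{-ck|x'|^2}dx'=o(e^{-2kd}).
\]
So \eqref{ans} holds, and $Y=-\int\phi'v_0^2\,dx'+o(k^{-1}e^{-2kd})$. Integration by parts gives $\int\phi'v_0^2\,dx'=o(k^{-1}e^{-2kd})$, whereas $L\sim\pi(kd)^{-1}e^{-2kd}$. Thus the left-hand side of \eqref{mainf} is $o(L)$.

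On the other hand, $r=(m^2-2\phi')/(4-m^2)$. So the integral in \eqref{mainf} equals $\{m^2/(4-m^2)+o(1)\}L$, and \eqref{mainf} fails.\qed

\end{document}
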